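\documentclass[11pt,a4paper,reqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sdist}{\overline{\dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

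\begin{document}

\title{The sharp threshold for vanishing geodesic distance\\ on spaces of immersions and shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic distance of the reparametrization-invariant Sobolev metric of order $s$ is studied on the immersions of a closed $d$-dimensional manifold into a Riemannian manifold of larger dimension. Between embedded shapes this distance is known to vanish for $s=0$ and to be positive for $s\geq1$. The intermediate range is settled here: the distance vanishes identically if and only if $s<1$ when $d\geq2$, and if and only if $s\leq1/2$ when $d=1$. The result holds for immersions and for embeddings, parametrized or not. For $d\geq2$ the distance vanishes for every metric given by a function of the Laplacian with sublinear growth. Short paths are obtained by wriggling the surface twice, in two independent directions.
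\end{abstract}

\section{Introduction}

The subject of this paper is the family of Riemannian metrics
\begin{equation}\label{metric}
G^s_f(h,h):=\int_M \bar g\big((1+\Delta_f)^s h,h\big)\,\vol_f ,\qquad s\in\R,
\end{equation}
and our aim is to decide which of them are able to tell two shapes apart. Here $M$ is a closed connected manifold of dimension $d\geq1$, $(N,\bar g)$ is a connected Riemannian manifold without boundary of dimension $n>d$, $f:M\to N$ is an immersion, and $h$ is a vector field along $f$. The volume density $\vol_f$ and the Laplacian $\Delta_f\geq0$ are those induced by $f$.

The metrics \eqref{metric} do not depend on the parametrization. They therefore descend from the spaces $\Imm(M,N)$ and $\Emb(M,N)$ of immersions and embeddings to the quotients by $\Diff(M)$, the \emph{shape spaces}. In shape analysis two curves or surfaces are compared through the geodesic distance, that is, the infimum of the lengths of the paths joining them (see the survey \cite{BBM}). In infinite dimensions this infimum may be zero. Michor and Mumford discovered that for $s=0$ it is zero for \emph{every} pair of shapes that can be joined at all, first for plane curves \cite{MM06} and then in general \cite{MM05}. One derivative is enough to separate embedded shapes, as was shown in \cite{MM07} for plane curves and by Bauer, Harms and Michor \cite{BHM11} in general. The fractional metrics \eqref{metric} and their geodesic equations were studied in \cite{BHM20}.

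This leaves the problem of locating the transition between $s=0$ and $s=1$. For right-invariant metrics on diffeomorphism groups, the analogous problem was raised and partly solved in \cite{BBHM}, and was settled by Jerrard and Maor \cite{JM1,JM2}. For immersions, the closest result is due to Bauer, Heslin and Maor \cite{BHeM}: on parametrized closed curves in $\R^n$ the distance separates points if and only if $s>1/2$. The degeneracy that comes from the diffeomorphism group, however, only concerns two parametrizations of the same shape, and it disappears in the quotient. As far as we know, it has remained open whether the distance between \emph{shapes} vanishes when $d\geq2$ and $0<s<1$, and when $d=1$ and $0<s\leq1/2$.

Our main result gives the answer in every dimension and codimension (see Section \ref{sec:spectral}). We write $\dist$ for the geodesic distance and $\sdist$ for the induced distance between shapes.

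\begin{theorem}\label{main}
Let $X$ be $\Imm(M,N)$ or $\Emb(M,N)$, with the metric $G^s$.
\begin{itemize}
\item[(i)] If $d\geq2$ and $s<1$, or if $d=1$ and $s\leq1/2$, then
\[
\dist(f_0,f_1)=\sdist(f_0,f_1)=0
\]
for all $f_0,f_1$ in the same component of $X$.
\item[(ii)] In all other cases, $\dist(f_0,f_1)>0$ whenever $f_0\neq f_1$, and $\sdist(f_0,f_1)>0$ whenever $f_0(M)\neq f_1(M)$.
\end{itemize}
\end{theorem}

The substance of the theorem is part (i). Part (ii) follows from known arguments with minor changes.

The starting point of the proof is the \emph{wriggling} construction of Caroccia, Cristoferi and Dietrich \cite{CCD}. To relax an energy $\int_\Sigma\psi(v)$ that depends on a surface $\Sigma$ and on a density $v$ carried by it, they multiply the area locally by a factor $m$ and divide the density by the same factor. The mass is unchanged, while $\psi(v)$ is replaced by $m\psi(v/m)$. For us the density is the normal velocity, its mass is the volume swept per unit time, and $\psi(v)=v^2$, so that $m\psi(v/m)\to0$. The same exchange is at work in the earlier zigzag paths of \cite{MM06,MM05}.

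Two difficulties appear when $s>0$. The first is that wriggling might increase the derivative of the velocity. We show in Lemma \ref{lem:wrigg} that a family of thin parallel walls can be widened, until it fills the region between two surfaces, along a path whose $H^1$ length is bounded independently of the number and the thickness of the walls. The second is that the walls have to be built. Lifting a ridge of thickness $\eta$ costs about $\eta^{1/2-s}$, which is large for $s>1/2$. When $d\geq2$ we get around this by wriggling each wall in a second direction. Then only a neighborhood of a set of codimension two has to move at unit speed, and the cost drops to about $\eta^{1-s}$. A transverse direction is also what makes the difference between $d=1$ and $d\geq2$ in \cite{JM1}, where the underlying manifold does not move.

The construction loses nothing in $H^1$, and so it proves more than Theorem \ref{main}.

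\begin{theorem}\label{main2}
Let $d\geq2$. Let $a:[0,\infty)\to(0,\infty)$ be continuous, of at most polynomial growth, and such that $\Theta:=\lim_{\lambda\to\infty}a(\lambda)/\lambda$ exists in $[0,\infty]$. Consider the metric
\[
\int_M\bar g\big(a(\Delta_f)h,h\big)\vol_f .
\]
The conclusion of Theorem \ref{main}(i) holds if $\Theta=0$, and that of Theorem \ref{main}(ii) holds if $\Theta>0$.
\end{theorem}

\noindent For instance, the distance between any two isotopic surfaces in $\R^3$ is positive for $a(\lambda)=1+\lambda$, if the surfaces are distinct, and is zero for $a(\lambda)=(1+\lambda)/\log(2+\lambda)$.

Section 2 fixes the notation and collects elementary estimates. Section 3 treats the range where the distance is positive. Section 4 contains the wriggling construction and the general vanishing theorem. In Section 5 we deduce Theorems \ref{main} and \ref{main2}. The two appendices deal with reparametrizations and with the profile of the walls.

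\section{Preliminaries}

All manifolds, maps and vector fields are smooth, and $X$ always stands for either $\Imm(M,N)$ or $\Emb(M,N)$. We use the abbreviations
\[
\jb{p}:=\sqrt{1+|p|^2},\qquad \kappa(t):=t(1-t),\qquad Q:=(0,1)^d,\qquad U:=(-1,2)^d .
\]
Note that $\kappa^{-1/2}$ is integrable on $(0,1)$.

\subsection{Metrics on spaces of immersions}

\begin{definition}
An \emph{invariant metric} $G$ assigns to each immersion $f$ a norm $\|\cdot\|_{G,f}$ on the sections of $f^*TN$, in such a way that
\[
\|h\circ\psi\|_{G,f\circ\psi}=\|h\|_{G,f}\qquad\text{for all }\psi\in\Diff(M).
\]
For $f_0,f_1\in X$ we set
\[
\dist(f_0,f_1):=\inf\int_0^1\|\partial_tf_t\|_{G,f_t}\dd t,\qquad
\sdist(f_0,f_1):=\inf_{\psi\in\Diff(M)}\dist(f_0,f_1\circ\psi).
\]
The first infimum runs over the piecewise smooth paths in $X$ from $f_0$ to $f_1$. If there is such a path, $f_0$ and $f_1$ lie in the same \emph{component} of $X$.
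\end{definition}

The integral is understood as an upper integral, so no regularity of $G$ in $f$ is needed. The function $\dist$ is symmetric and satisfies the triangle inequality.

\subsection{Sobolev norms}

Let $\nabla$ be the Levi-Civita connection of $N$ pulled back to $f^*TN$, and let $\Delta_f:=\nabla^*\nabla$, the adjoint being taken with respect to $f^*\bar g$. We write $\|h\|_s^2:=G^s_f(h,h)$. In particular,
\[
\|h\|_0^2=\int_M|h|^2\vol_f,\qquad \|h\|_1^2=\int_M\big(|h|^2+|\nabla h|^2\big)\vol_f .
\]
Our surfaces will degenerate, so it matters that the constants below do not depend on $f$.

\begin{lemma}\label{lem:spec}
The norm $\|h\|_s$ is non-decreasing in $s$. If $s<1$ and $\e>0$, then
\begin{equation}\label{ehr0}
\|h\|_s\leq\e\|h\|_1+C(s,\e)\|h\|_0 .
\end{equation}
Moreover,
\begin{equation}\label{half}
\|h\|_{1/2}^2\leq\|h\|_0\|h\|_1,\qquad
\Big\|\sum_{j=1}^Jh_j\Big\|_{1/2}^2\leq4\sum_{j=1}^J\big(2^j\|h_j\|_0^2+2^{-j}\|h_j\|_1^2\big).
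\end{equation}
\end{lemma}

\begin{proof}
Expand in eigensections of $1+\Delta_f$, with eigenvalues $\mu^2\geq1$. Monotonicity is clear, and \eqref{ehr0} follows from $\mu^{2s}\leq\e^2\mu^2+C(s,\e)^2$. Both inequalities in \eqref{half} follow from the Cauchy--Schwarz inequality. For the second one we apply it in $j$ and use
\[
\sum_{j}\frac1{2^j+2^{-j}\mu^2}\leq\sum_{2^j\geq\mu}2^{-j}+\sum_{2^j<\mu}\frac{2^j}{\mu^2}\leq\frac4\mu .\qedhere
\]
\end{proof}

\subsection{Graphs}

\begin{definition}\label{def:chart}
A \emph{graph chart} for $f\in X$ consists of a chart of $M$, by which we identify $\overline U$ with a subset of $M$, and of an embedding $F:\overline U\times[0,r]\to N$, with $r>0$, such that $F(x,0)=f(x)$. If $X=\Emb(M,N)$ we also require
\begin{equation}\label{disj}
F(\overline Q\times[0,r])\cap f(M\setminus U)=\varnothing .
\end{equation}
For $u\in C_c^\infty(Q)$ with $0\leq u\leq r$, we define $f^u(x):=F(x,u(x))$ on $U$ and $f^u:=f$ elsewhere.
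\end{definition}

The map $f^u$ belongs to $X$, however steep $u$ is. We regard a function $g$ on $U$ as a function on the Euclidean graph of $u$, and denote its tangential gradient there by $\nabla^ug$. Thus
\[
|\nabla^ug|^2=|\nabla g|^2-\frac{(\nabla u\cdot\nabla g)^2}{\jb{\nabla u}^2}.
\]
Given an index $i$, let $\hat x$ and $\hat\nabla$ denote the variables other than $x_i$ and the gradient in these variables. If $d=1$, then $\hat\nabla=0$. We have
\begin{equation}\label{tang}
|\nabla^ug|\leq|\nabla g|,\qquad|\nabla^uu|\leq1,\qquad
|\nabla^ux_i|^2\jb{\nabla u}=\frac{\jb{\hat\nabla u}^2}{\jb{\nabla u}}\leq\jb{\hat\nabla u}.
\end{equation}
For $k\in C_c^\infty(U,\R^{d+1})$ put
\[
\cN_0(k)^2:=\int_U|k|^2\jb{\nabla u}\dd x,\qquad
\cN_1(k)^2:=\int_U|\nabla^uk|^2\jb{\nabla u}\dd x,
\]
and let $F_*k$ be the vector field along $f^u$ equal to $\mathrm dF_{(x,u(x))}k(x)$ on $U$ and to zero elsewhere.

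\begin{lemma}\label{lem:compare}
There is a constant $C$, depending on the graph chart but not on $u$ or $k$, such that
\[
\|F_*k\|_0\leq C\cN_0(k),\qquad\|F_*k\|_1\leq C\big(\cN_0(k)+\cN_1(k)\big).
\]
\end{lemma}

\begin{proof}
On the compact set $\overline U\times[0,r]$ the metric $F^*\bar g$ is comparable to the Euclidean one. Their restrictions to any graph are comparable with the same constants. If $\xi$ is a unit vector tangent to the graph, the covariant derivative of $F_*k$ along $\xi$ is $\mathrm dF(\partial_\xi k)+(\nabla\mathrm dF)(\xi,k)$. Its norm is at most $C(|\nabla^uk|+|k|)$.
\end{proof}

\subsection{Monotone maps of the line}

The following estimate holds regardless of how much $\theta$ stretches or compresses.

\begin{lemma}\label{lem:mono}
Let $\theta$ be an increasing diffeomorphism of $\R$ that fixes $-1$ and $2$ and satisfies $|\theta-\id|\leq1/m$. For $t\in[0,1]$ set
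\[
\theta_t:=(1-t)\id+t\theta,\qquad v_t:=(\theta-\id)\circ\theta_t^{-1}.
\]
Then $\theta_t$ is the flow of $v_t$, and
\[
|v_t|\leq\frac1m,\qquad\int_{-1}^2|v_t'|^2\dd y\leq\frac3{\kappa(t)} .
\]
\end{lemma}

\begin{proof}
Only the last inequality needs an argument. We change variables and distinguish the cases $\theta'\geq1$ and $\theta'<1$:
\[
\int_{-1}^2|v_t'|^2\dd y=\int_{-1}^2\frac{(\theta'-1)^2}{1-t+t\theta'}\dd y
\leq\int_{-1}^2\Big(\frac{\theta'}t+\frac1{1-t}\Big)\dd y=\frac3{\kappa(t)}.\qedhere
\]
\end{proof}

\section{The range of positive distance}

\subsection{Metrics of order at least one}

The bound on the volume used below is the one of \cite{MM07,BHM11}. Localizing it in $M\times N$ lets us treat parametrized and unparametrized immersions together.

\begin{proposition}\label{prop:pos1}
Assume that $\|h\|_{G,f}\geq c\|h\|_1$ for some $c>0$ and all $f,h$. Then $\dist(f_0,f_1)>0$ if $f_0\neq f_1$, and $\sdist(f_0,f_1)>0$ if $f_0(M)\neq f_1(M)$.
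\end{proposition}

\begin{proof}
Consider a path $f_t$ with velocity $h_t$ and volume $V_t$, and let $L:=\int_0^1\|h_t\|_1\dd t$. The first variation formula gives $|\partial_t\vol_{f_t}|\leq\sqrt d\,|\nabla h_t|\vol_{f_t}$. Hence $|\partial_tV_t|\leq\sqrt{dV_t}\,\|h_t\|_1$, and $\sqrt{V_t}\leq\sqrt{V_0}+\sqrt d\,L$.

For $\Psi\in C_c^\infty(M\times N)$ let $I(f):=\int_M\Psi(x,f(x))\vol_f$. The same formula gives $|\partial_tI(f_t)|\leq C_\Psi\sqrt{V_t}\,\|h_t\|_1$, so that
\[
|I(f_1)-I(f_0)|\leq C_\Psi\big(\sqrt{V_0}+\sqrt d\,L\big)L .
\]
If $f_0\neq f_1$, choose $\Psi\geq0$ vanishing on the graph of $f_0$ and positive at a point of the graph of $f_1$. This bounds $L$ from below. If the images differ, choose $\Psi\geq0$ independent of $x$, vanishing on one image and positive at a point of the other. Then $I$ is invariant under reparametrization, and the lower bound is the same for all endpoints $f_1\circ\psi$.
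\end{proof}

\subsection{Curves}

For $N=\R^n$ the following is essentially the positivity result of \cite{BHeM}.

\begin{proposition}\label{prop:pos2}
If $d=1$ and $s>1/2$, the conclusions of Proposition \ref{prop:pos1} hold for $G^s$.
\end{proposition}

\begin{proof}
Let $f$ have length $\Lambda$. By diagonalizing the holonomy of $f^*TN\otimes\mathbb C$ we obtain an orthonormal basis of eigensections of $\Delta_f$, each of constant norm $\Lambda^{-1/2}$. The eigenvalues are $(2\pi l+\vartheta_j)^2/\Lambda^2$, where $l\in\Z$, $1\leq j\leq n$ and $\vartheta_j\in\R$. Therefore
\[
\sup_M|h|^2\leq\frac{\|h\|_s^2}\Lambda\sum_{j,l}\Big(1+\frac{(2\pi l+\vartheta_j)^2}{\Lambda^2}\Big)^{-s}
\leq C(n,s)\Big(1+\frac1\Lambda\Big)\|h\|_s^2 .
\]
Let $\delta>0$ be the diameter of $f_0(M)$, and let $d_\infty$ be the uniform distance between maps into $N$. As long as $d_\infty(f_t,f_0)\leq\delta/4$, the length of $f_t$ is at least $\delta/2$. It follows that
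\[
\dist(f_0,f_1)\geq c(n,s,\delta)\min\{\delta/4,\,d_\infty(f_0,f_1)\}.
\]
Finally, $d_\infty(f_0,f_1\circ\psi)$ is at least the Hausdorff distance between the two images.
\end{proof}

\section{The range of vanishing distance}

\subsection{Setting and reduction to graphs}

In this section and in Appendix \ref{app:rep}, $G$ is an invariant metric that satisfies one of the following assumptions.
\begin{itemize}
\item[(A1)] $d\geq2$, and for every $\e>0$ there is $C_\e$ such that
\begin{equation}\label{ehr}
\|h\|_{G,f}\leq\e\|h\|_1+C_\e\|h\|_0\qquad\text{for all }f,h .
\end{equation}
\item[(A2)] $d=1$, and there is $C$ such that $\|h\|_{G,f}\leq C\|h\|_{1/2}$ for all $f,h$.
\end{itemize}
By Lemma \ref{lem:spec}, inequality \eqref{ehr} also holds under (A2).

\begin{theorem}\label{thm:vanish}
Assume (A1) or (A2). Then $\dist(f_0,f_1)=0$ for all $f_0,f_1$ in the same component of $X$.
\end{theorem}

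Here is an outline of the proof. We first reduce to moving a flat piece of surface onto the graph of a bump $\phi\geq0$. This is done in three stages. We erect thin walls of height $\phi$, orthogonal to the $x_1$ axis and at mutual distance $1/m$. We widen them until only thin trenches remain between them. We then fill the trenches. The second stage is short when $m$ is large, whatever the thickness of the walls (Lemma \ref{lem:wrigg}). For fixed $m$, the first and third stages are short when the walls are thin (Proposition \ref{prop:walls}). For $d\geq2$ the latter fact is proved by repeating the three stages inside each wall: we grow thin pillars, widen them in the direction $x_2$, and close the remaining slits.

We begin by disposing of the parametrization. Let $\Diff_0(M)$ be the group of diffeomorphisms isotopic to the identity.

\begin{proposition}\label{prop:rep}
For all $f\in X$ and $\psi\in\Diff_0(M)$ we have $\dist(f,f\circ\psi)=0$.
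\end{proposition}

For $G=G^s$ this follows from \cite{BBHM,JM1}. A proof under (A1) or (A2) is given in Appendix \ref{app:rep}.

\begin{corollary}\label{cor:tang}
For every smooth path $f_t$ in $X$ and every smooth family $w_t$ of vector fields on $M$,
\[
\dist(f_0,f_1)\leq\int_0^1\|\partial_tf_t+\mathrm df_t(w_t)\|_{G,f_t}\dd t .
\]
\end{corollary}

\begin{proof}
Let $\psi_t$ be the flow of $w_t$. By invariance, the right-hand side is the length of the path $f_t\circ\psi_t$. This path ends at $f_1\circ\psi_1$, which is at distance zero from $f_1$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose that $\dist(f,f^\phi)=0$ for every $f\in X$, every graph chart for $f$, and every $\phi\in C_c^\infty(Q)$ with $0\leq\phi\leq r$. Then the conclusion of Theorem \ref{thm:vanish} holds.
\end{lemma}

\begin{proof}
Being at distance zero is an equivalence relation, and $[0,1]$ is connected. It is thus enough to fix $f_0\in X$ and to prove that $\dist(f_0,f_1)=0$ for all $f_1$ sufficiently close to $f_0$ in $C^1$.

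\medskip
\textbf{Step one}: \textit{choice of the charts}. Let $x_0\in M$ and take coordinates on $N$ near $f_0(x_0)$. Since $n>d$, there is a basis $\xi_1,\dots,\xi_n$ of $\R^n$ with no element in the image of $\mathrm df_0(x_0)$. Each map $(x,z)\mapsto f_0(x)+z\xi_j$ is an embedding near $(x_0,0)$. Take a sufficiently small chart of $M$ with $x_0\in Q$, and then a sufficiently small $r$. All the maps $f_0(x)\pm z\xi_j$ are then graph charts for $f_0$.

Finitely many of the resulting cubes $Q_1,\dots,Q_I$ cover $M$. Let $\xi_{ij}$ be the corresponding vectors, and take the smallest of the values of $r$. Being an embedding of a compact box and satisfying \eqref{disj} are $C^1$-open conditions. Hence $f_0$ has a $C^1$-neighborhood $\mathcal V\subset X$ such that, for each $f\in\mathcal V$, all the maps $f(x)\pm z\xi_{ij}$ are graph charts for $f$.

\medskip
\textbf{Step two}: \textit{fragmentation}. Let $\chi_i\in C_c^\infty(Q_i)$ be a partition of unity, and let $\tilde\chi_i\in C_c^\infty(Q_i)$ be non-negative and equal to $1$ on $\supp\chi_i$. Write $f_1=\exp_{f_0}h$, with $h$ small in $C^1$, and set
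\[
f_{(i)}:=\exp_{f_0}\big((\chi_1+\dots+\chi_i)h\big),\qquad 0\leq i\leq I .
\]
The maps $f_{(i-1)}$ and $f_{(i)}$ agree outside $\supp\chi_i$. In coordinates, their difference is $\sum_j\phi_{ij}\xi_{ij}$, where $\phi_{ij}$ is supported in $\supp\chi_i$ and small in $C^1$. The functions
\[
\phi_{ij}^-:=\|\phi_{ij}\|_\infty\,\tilde\chi_i,\qquad\phi_{ij}^+:=\phi_{ij}+\phi_{ij}^-
\]
are non-negative, belong to $C_c^\infty(Q_i)$, and are small in $C^1$. We pass from $f_{(i-1)}$ to $f_{(i)}$ by adding the terms $\phi_{ij}^+\xi_{ij}$ and $-\phi_{ij}^-\xi_{ij}$ one at a time. If $h$ is small enough, all intermediate maps lie in $\mathcal V$ and $\phi_{ij}^\pm\leq r$. Each step then has the form $f\mapsto f^\phi$, and has distance zero.
\end{proof}

\subsection{The wriggling construction}

From now on $f$, the graph chart $F$ and the function $\phi$ are fixed. The constants $C$ and $C_\e$ may depend on them and on $G$, and may change from line to line. Since $\phi\geq0$ has bounded second derivatives on $\R^d$, Taylor's formula gives
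\begin{equation}\label{glaeser}
|\nabla\phi|^2\leq C\phi .
\end{equation}

\begin{definition}
A \emph{pattern} is a function $W\in C^\infty(\R^d,[0,1])$. For two patterns we set
\[
D(W_0,W_1):=\dist\big(f^{\phi W_0},f^{\phi W_1}\big).
\]
\end{definition}

We have to show that $D(0,1)=0$. Let $W_t$ be a smooth path of patterns and write
\[
u:=\phi W_t,\qquad\dot u:=\partial_tu,\qquad p:=\phi\nabla W_t,\qquad q:=W_t\nabla\phi .
\]
Then $\nabla u=p+q$ and $|q|\leq C$, so that
\begin{equation}\label{area}
C^{-1}\jb p\leq\jb{\nabla u}\leq C\jb p .
\end{equation}
Let $w_t$ be a smooth family of vector fields supported in a compact subset of $U$, and put
\begin{equation}\label{vel}
k_t:=(w_t,\ \dot u+w_t\cdot\nabla u).
\end{equation}
Corollary \ref{cor:tang}, Lemma \ref{lem:compare} and \eqref{ehr} give, for every $\e>0$,
\begin{equation}\label{basic}
D(W_0,W_1)\leq\int_0^1\|F_*k_t\|_{G,f^u}\dd t\leq\int_0^1\big(\e\,\cN_1(k_t)+C_\e\,\cN_0(k_t)\big)\dd t .
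\end{equation}

In the next lemma the area is exchanged against the velocity.

\begin{lemma}\label{lem:wrigg}
There is a sequence $\omega(m)\to0$, depending only on $G$, $F$ and $\phi$, with the following property. Let $1\leq i\leq d$, $m\in\N$ and $K\geq1$. Let $W$ be a pattern such that
\begin{equation}\label{var}
\int_0^1|\partial_iW|\dd x_i\leq2m\quad\text{for all }\hat x,\qquad
\int_{(0,1)^{d-1}}|\hat\nabla W|\dd\hat x\leq K\quad\text{for all }x_i .
\end{equation}
Let $\theta$ be an increasing diffeomorphism of $\R$ that fixes every point of $\frac1m\Z$, and set $W^\theta(x):=W(\theta^{-1}(x_i),\hat x)$. Then
\[
D(W,W^\theta)\leq\sqrt K\,\omega(m).
\]
\end{lemma}

\begin{proof}
\textbf{Step one}: \textit{the path}. Let $\theta_t$ and $v_t$ be as in Lemma \ref{lem:mono}, and set $W_t:=W^{\theta_t}$. Then $\partial_tW_t+v_t(x_i)\partial_iW_t=0$. Fix $\chi\in C_c^\infty(U)$ with $\chi=1$ on $Q$, and take $w_t:=\chi\,v_t(x_i)e_i$. The velocity \eqref{vel} becomes
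\[
k_t=v_t(x_i)\,\big(\chi e_i,\ W_t\,\partial_i\phi\big).
\]
Since $\theta_t$ preserves $[0,1]$, each $W_t$ satisfies \eqref{var}. Hence, by \eqref{area},
\begin{equation}\label{areabound}
\int_Q|\nabla W_t|\dd x\leq2m+K,\qquad\int_U\jb{\nabla u}\dd x\leq CKm .
\end{equation}
As $|k_t|\leq C/m$, we obtain
\begin{equation}\label{w0}
\cN_0(k_t)^2\leq CK/m .
\end{equation}

\textbf{Step two}: \textit{the derivative of the velocity}. By the product rule,
\begin{equation}\label{prod}
|\nabla^uk_t|^2\leq C|v_t'(x_i)|^2|\nabla^ux_i|^2+\frac C{m^2}\big(1+|\nabla\phi|^2|\nabla^uW_t|^2\big).
\end{equation}
For the first term we use the last inequality in \eqref{tang}, which does not involve the slope in the direction $x_i$. Since $\jb{\hat\nabla u}\leq C(1+\phi|\hat\nabla W_t|)$, Lemma \ref{lem:mono} and \eqref{var} yield
\[
\int_U|v_t'(x_i)|^2|\nabla^ux_i|^2\jb{\nabla u}\dd x\leq CK\int_{-1}^2|v_t'|^2\dd x_i\leq\frac{CK}{\kappa(t)} .
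\]
For the second term, the identity $\phi\nabla^uW_t=\nabla^uu-W_t\nabla^u\phi$ and \eqref{tang} show that $\phi|\nabla^uW_t|\leq C$. Together with \eqref{glaeser} and \eqref{area}, this gives
\[
|\nabla\phi|^2|\nabla^uW_t|^2\jb{\nabla u}\leq C\phi|\nabla^uW_t|^2\big(1+\phi|\nabla W_t|\big)\leq C|\nabla W_t|\qquad\text{on }Q,
\]
and the left-hand side vanishes outside $Q$. By \eqref{areabound}, the second term in \eqref{prod} therefore contributes at most $CK/m$ to $\cN_1(k_t)^2$. Thus
\begin{equation}\label{w1}
\cN_1(k_t)^2\leq CK/\kappa(t).
\end{equation}
Inserting \eqref{w0} and \eqref{w1} in \eqref{basic} proves the lemma, with
\[
\omega(m):=C\inf_{\e>0}\big(\e+C_\e m^{-1/2}\big).\qedhere
\]
\end{proof}

We apply this to periodic profiles with thin teeth. For $0<\eta<e^{-2}$ let $\ell:=\eta\log(1/\eta)$, so that $\ell\to0$ as $\eta\to0$. The next lemma is proved in Appendix \ref{app:comb}.

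\begin{lemma}\label{lem:comb}
Let $m\in\N$, and let $\eta$ be so small that $\ell<1/(6m)$. There is a $\frac1m$-periodic function $c_m=c_{m,\eta}\in C^\infty(\R,[0,1])$ such that, with $c_m^*(y):=c_m(y-\frac1{2m})$, the following hold for $\beta\in\{c_m,c_m^*\}$ and an absolute constant $C$:
\begin{itemize}
\item[(i)] $|[0,1]\cap\supp\beta|\leq6m\ell$, and $\int_{[0,1]\cap\{\beta\geq1-b\}}|\beta'|\dd y=2mb$ for $0<b\leq1$;
\item[(ii)] $|\beta'|\leq C/\eta$ and $|\beta''|\leq C(1+|\beta'|)/\eta$;
\item[(iii)] $\int_0^1\beta\,(1+|\beta'|)^{-1/2}\dd y\leq Cm\eta$;
\item[(iv)] $\beta(1-\beta)\leq C\eta\,(1+|\beta'|)$;
\item[(v)] $c_m\circ\theta^{-1}=1-c_m^*$ for an increasing diffeomorphism $\theta$ of $\R$ that fixes every point of $\frac1m\Z$.
\end{itemize}
\end{lemma}

The pattern $c_m(x_1)$ describes the thin walls, and $1-c_m^*(x_1)$ describes the thin trenches.

\subsection{Thin walls}

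\begin{proposition}\label{prop:walls}
Fix $m\in\N$ and let $\beta$ be $c_m(x_1)$ or $c_m^*(x_1)$. Then
\[
\lim_{\eta\to0}D(0,\beta)=\lim_{\eta\to0}D(1,1-\beta)=0 .
\]
\end{proposition}

For $d\geq2$ this rests on the next lemma, which says that growing the pillars and closing the slits cost nothing in the limit. The two profiles in it share the same parameter $\eta$.

\begin{lemma}\label{lem:zip}
Assume (A1) and fix $m,m'\in\N$. Let $\beta$ be $c_m(x_1)$ or $c_m^*(x_1)$, and let $\alpha$ be $c_{m'}(x_2)$ or $c_{m'}^*(x_2)$. Let $a_t$ be $t\alpha$ or $1-t\alpha$, and let $W_t$ be $\beta a_t$ or $1-\beta a_t$. Then $D(W_0,W_1)\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:walls} for $d\geq2$]
Fix $m'$ and consider the chain of patterns
\[
0,\qquad\beta\,c_{m'}(x_2),\qquad\beta\,\big(1-c_{m'}^*(x_2)\big),\qquad\beta .
\]
By Lemma \ref{lem:zip}, the distances across the first and the last link tend to zero with $\eta$. By Lemma \ref{lem:comb}(i) and (v), Lemma \ref{lem:wrigg} applies to the middle link with $i=2$, with $m'$ in place of $m$, and with $K=2m$. Hence
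\[
\limsup_{\eta\to0}D(0,\beta)\leq\sqrt{2m}\;\omega(m').
\]
The left-hand side does not depend on $m'$, so it is zero. Replacing every pattern $W$ of the chain by $1-W$ proves the second limit.
\end{proof}

In the two remaining proofs we use a velocity that is almost normal to the graph. The choice $w_t=-\dot u\,p/\jb p^2$ in \eqref{vel} gives
\[
k_t^\perp:=\dot u\,\Pi(p,q),\qquad\Pi(p,q):=\frac{(-p,\ 1-p\cdot q)}{\jb p^2}.
\]
For bounded $q$ we have $|\Pi|+|\partial_q\Pi|\leq C/\jb p$ and $|\partial_p\Pi|\leq C/\jb p^2$. Therefore
\begin{equation}\label{perp}
|k_t^\perp|\leq\frac{C|\dot u|}{\jb p},\qquad
|\nabla k_t^\perp|\leq\frac C{\jb p}\Big(|\nabla\dot u|+|\dot u||\nabla q|+\frac{|\dot u||\nabla p|}{\jb p}\Big).
\end{equation}
The field $k_t^\perp$ is supported in $Q$.

\begin{proof}[Proof of Lemma \ref{lem:zip}]
We use \eqref{basic} with $k_t=k_t^\perp$. Here the constants $C$ may depend on $m$ and $m'$, but not on $\eta$ or $t$. In all cases
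\[
\dot u=\pm\phi\beta\alpha,\qquad p=\pm\phi\,(\beta'a_t,\ \beta a_t',\ 0,\dots,0).
\]
Both choices of $a_t$ satisfy $a_t\geq\kappa\alpha$ and $|a_t'|\geq\kappa|\alpha'|$, where $\kappa=\kappa(t)$. Thus
\begin{equation}\label{slope}
\phi\alpha|\beta'|\leq\frac{\jb p}\kappa,\qquad\phi\beta|\alpha'|\leq\frac{\jb p}\kappa .
\end{equation}

\textbf{Step one}: \textit{the velocity is small}. By \eqref{slope}, both $|\dot u|(1+|\beta'|)$ and $|\dot u|(1+|\alpha'|)$ are at most $C\jb p/\kappa$. Taking the geometric mean, and using $|\dot u|\leq C\beta\alpha$, we find
\[
\frac{\dot u^2}{\jb p}\leq\frac C\kappa\,\frac\beta{(1+|\beta'|)^{1/2}}\,\frac\alpha{(1+|\alpha'|)^{1/2}} .
\]
The last two factors depend on different variables. So \eqref{area}, \eqref{perp} and Lemma \ref{lem:comb}(iii) give
\begin{equation}\label{z0}
\cN_0(k_t^\perp)^2\leq C\int_Q\frac{\dot u^2}{\jb p}\dd x\leq\frac{C\eta^2}\kappa .
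\end{equation}

\textbf{Step two}: \textit{its derivative is bounded}. By Lemma \ref{lem:comb}(ii), we have $|\nabla W_t|+|\nabla q|\leq C/\eta$ and
\[
\phi|\beta''|a_t+\phi\beta|a_t''|\leq\frac C\eta\big(1+\phi|\beta'|a_t+\phi\beta|a_t'|\big)\leq\frac C\eta\jb p .
\]
Consequently
\[
|\nabla p|\leq\frac C\eta\jb p+2\phi|\beta'||a_t'| .
\]
The mixed derivative is handled by
\[
|\dot u|\,\phi|\beta'||a_t'|=\big(\phi\alpha|\beta'|\big)\big(\phi\beta|a_t'|\big)\leq\phi\alpha|\beta'|\,\jb p .
\]
Since also $|\nabla\dot u|\leq C+\phi\alpha|\beta'|+\phi\beta|\alpha'|$, estimate \eqref{perp} becomes
\[
|\nabla k_t^\perp|\leq\frac C{\jb p}\Big(1+\phi\alpha|\beta'|+\phi\beta|\alpha'|+\frac{|\dot u|}\eta\Big).
\]
We square this, multiply by $\jb{\nabla u}\leq C\jb p$ and integrate. Using \eqref{tang}, \eqref{slope}, \eqref{z0} and Lemma \ref{lem:comb}(i), we obtain
\begin{equation}\label{z1}
\cN_1(k_t^\perp)^2\leq C+\frac C\kappa\int_Q\big(|\beta'|+|\alpha'|\big)\dd x+\frac C{\eta^2}\int_Q\frac{\dot u^2}{\jb p}\dd x\leq\frac C\kappa .
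\end{equation}
By \eqref{basic}, \eqref{z0} and \eqref{z1}, $D(W_0,W_1)\leq C(\e+C_\e\eta)$. We let $\eta\to0$ and then $\e\to0$.
\end{proof}

On a curve there is no second direction. We use instead that points have zero $H^{1/2}$ capacity, as is done for the circle diffeomorphisms in \cite{BBHM}.

\begin{proof}[Proof of Proposition \ref{prop:walls} for $d=1$]
Let $W_t$ be $t\beta$ or $1-t\beta$. Then $|\dot u|=\phi\beta$ and $|p|=t\phi|\beta'|$. In one dimension,
\[
\cN_1(k)^2=\int_U\frac{|k'|^2}{\jb{u'}}\dd x .
\]
Fix $\zeta_0\in C^\infty(\R,[0,1])$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Given $J\in\N$, take $\eta$ so small that $\ell\leq2^{-J}$, and set
\[
\zeta_j:=\zeta_0\big(2^j(1-\beta)\big)\quad(1\leq j\leq J),\qquad\zeta:=\frac1J\sum_{j=1}^J\zeta_j .
\]
With $w_t:=-(1-\zeta)\dot u\,p/\jb p^2$, the velocity \eqref{vel} is
\[
k_t=\frac1J\sum_{j=1}^Jk_t^j+k_t^*,\qquad k_t^j:=(0,\zeta_j\dot u),\qquad k_t^*:=(1-\zeta)k_t^\perp .
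\]
Below, $C$ may depend on $m$, and $C_J$ on $m$ and $J$. Neither depends on $\eta$ or $t$.

\medskip
\textbf{Step one}: \textit{the vertical part}. The field $k_t^j$ is supported in $E_j:=Q\cap\{\beta\geq1-2^{-j}\}$. There $|k_t^j|\leq C$ and $|(k_t^j)'|\leq C(1+2^j\phi|\beta'|)$. By Lemma \ref{lem:comb}(i), $\int_{E_j}(1+|\beta'|)\dd x\leq C2^{-j}$. Hence, by \eqref{area},
\[
\cN_0(k_t^j)^2\leq C2^{-j},\qquad
\cN_1(k_t^j)^2\leq C\int_{E_j}\Big(1+\frac{4^j\phi|\beta'|}t\Big)\dd x\leq\frac{C2^j}t .
\]
Lemma \ref{lem:compare} and the second inequality in \eqref{half} give
\begin{equation}\label{c1}
\Big\|\frac1J\sum_{j=1}^JF_*k_t^j\Big\|_{1/2}^2\leq\frac C{Jt} .
\end{equation}

\textbf{Step two}: \textit{the remainder}. The support of $k_t^*$ has measure at most $C\ell$, and on it $1-\beta\geq2^{-J-1}$. By Lemma \ref{lem:comb}(iv), on this set
\[
\frac{|\dot u|}\eta\leq C_J\,\phi\,(1+|\beta'|)\leq\frac{C_J\jb p}t .
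\]
By Lemma \ref{lem:comb}(ii), $|q'|\leq C/\eta$ and $|p'|\leq C\jb p/\eta$. Moreover $|\zeta'|\leq C_J|\beta'|$. From \eqref{perp} we deduce
\[
|k_t^*|\leq\frac C{\jb p},\qquad|(k_t^*)'|\leq\frac{C_J}{\jb p}\Big(1+\phi|\beta'|+\frac{|\dot u|}\eta\Big)\leq\frac{C_J}t .
\]
Thus $\cN_0(k_t^*)^2\leq C\ell$ and $\cN_1(k_t^*)^2\leq C_J\ell/t^2$. Lemma \ref{lem:compare} and the first inequality in \eqref{half} give
\begin{equation}\label{c2}
\|F_*k_t^*\|_{1/2}^2\leq C_J\,\ell/t .
\end{equation}
By (A2), \eqref{c1}, \eqref{c2} and the first inequality in \eqref{basic},
\[
D(W_0,W_1)\leq CJ^{-1/2}+C_J\sqrt\ell .
\]
We let $\eta\to0$ and then $J\to\infty$.
\end{proof}

It remains to put the three stages together.

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
By Lemma \ref{lem:reduce} it suffices to prove that $D(0,1)=0$. Fix $m$ and regard $c_m$ and $c_m^*$ as functions of $x_1$. Then
\[
D(0,1)\leq D(0,c_m)+D(c_m,1-c_m^*)+D(1-c_m^*,1).
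\]
By Lemma \ref{lem:comb}(i) and (v), Lemma \ref{lem:wrigg} applies to the middle term with $i=1$ and $K=1$. So this term is at most $\omega(m)$ for all small $\eta$. By Proposition \ref{prop:walls}, the other two terms tend to zero with $\eta$. Hence $D(0,1)\leq\omega(m)$, and we let $m\to\infty$.
\end{proof}

\section{Metrics defined by a function of the Laplacian}\label{sec:spectral}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:spec}, $G^s$ satisfies (A1) if $d\geq2$ and $s<1$, and it satisfies (A2) if $d=1$ and $s\leq1/2$. Since $\sdist\leq\dist$, part (i) follows from Theorem \ref{thm:vanish}. In the remaining cases either $s\geq1$, so that $\|h\|_s\geq\|h\|_1$ and Proposition \ref{prop:pos1} applies, or $d=1$ and $s>1/2$, so that Proposition \ref{prop:pos2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\Theta=0$, then for every $\e>0$ there is $C_\e$ with $a(\lambda)\leq\e^2(1+\lambda)+C_\e^2$ on $[0,\infty)$. This gives (A1), and Theorem \ref{thm:vanish} applies. If $\Theta>0$, then $a(\lambda)\geq c(1+\lambda)$ for some $c>0$, because $a$ is continuous and positive. Then Proposition \ref{prop:pos1} applies.
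\end{proof}

\begin{remark}
Two embeddings with the same image differ by a reparametrization. On the space of embedded shapes we therefore have a dichotomy: the distance either vanishes on every component or separates all points. In the range of Theorem \ref{main}(ii) we make no claim about $\sdist$ between inequivalent immersions with the same image, such as two different coverings of one surface.
\end{remark}

\appendix

\section{Reparametrizations}\label{app:rep}

We prove Proposition \ref{prop:rep}. The scheme of squeezing, transporting and expanding is that of Jerrard and Maor \cite{JM1,JM2}. The commutator argument goes back to Eliashberg and Polterovich \cite{EP}, and was adapted to right-invariant metrics in \cite{BHP}. We use Thurston's theorem that $\Diff_0(M)$ is a simple group for every closed connected manifold $M$ (see \cite{Th,Ban}).

\begin{proof}[Proof of Proposition \ref{prop:rep}]
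\textbf{Step one}: \textit{reduction to displacing a cube}. Fix a Riemannian metric on $M$. For a vector field $w$ on $M$ put
\[
\|w\|_*:=\inf_{\e>0}\big(\e\|w\|_{H^1}+C_\e\|w\|_{L^2}\big)\quad\text{if }d\geq2,\qquad
\|w\|_*:=\|w\|_{H^{1/2}}\quad\text{if }d=1,
\]
with $C_\e$ as in (A1). For $\psi\in\Diff_0(M)$, let $\nu(\psi)$ be the infimum of $\int_0^1\|w_t\|_*\dd t$ over the piecewise smooth families $w_t$ whose flow $\psi_t$ satisfies $\psi_1=\psi$. By invariance, the path $f\circ\psi_t$ has speed $\|\mathrm df(w_t)\|_{G,f}\leq C_f\|w_t\|_*$. So it suffices to prove that $\nu\equiv0$.

The push-forward by a fixed diffeomorphism $A$ is bounded on $L^2$, $H^{1/2}$ and $H^1$. By concatenating, reversing and conjugating flows we get
\[
\nu(\psi\psi')\leq\nu(\psi)+\nu(\psi'),\qquad\nu(\psi^{-1})=\nu(\psi),\qquad\nu(A\psi A^{-1})\leq C_A\,\nu(\psi).
\]
Thus $\{\nu=0\}$ is a normal subgroup of $\Diff_0(M)$, and we only need to show that it is not trivial.

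Work in a chart containing $[-2,3]^d$, and take non-commuting $A,B\in\Diff_0(M)$ supported in $Q$. Suppose that $\psi(Q)\cap Q=\varnothing$, and let $P:=A\psi A^{-1}\psi^{-1}$. The map $\psi A^{-1}\psi^{-1}$ is supported in $\psi(Q)$, so it commutes with $B$. Hence $ABA^{-1}B^{-1}=PBP^{-1}B^{-1}$, and
\[
\nu(ABA^{-1}B^{-1})\leq(1+C_B)\,\nu(P)\leq(1+C_B)(1+C_A)\,\nu(\psi).
\]
It remains to find such a $\psi$ with $\nu(\psi)$ arbitrarily small.

\medskip
\textbf{Step two}: \textit{the case $d=1$}. Since $H^{1/2}(\R)$ does not embed locally in $L^\infty$, there are functions $\rho\in C_c^\infty((-1,1))$ with $\rho(0)=1$ and arbitrarily small $H^{1/2}$ norm. The flow of $\rho(x-t)$ carries $0$ to $1$ in unit time. It therefore maps $(0,1)$ into $(1,2)$.

\medskip
\textbf{Step three}: \textit{the case $d\geq2$}. Write $x=(x_1,x_2,x'')$, and fix $m\geq2$ and $0<\eta<1/(4m)$. For $\iota\in\{0,1\}$ let $Y_\iota$ be the union of the intervals $[\frac jm,\frac{j+1}m]$ with $0\leq j<m$ and $j\equiv\iota\pmod 2$. Let $y_j$ be the midpoints of these intervals. Choose an increasing diffeomorphism $\theta$ of $\R$, equal to the identity outside $(-1,2)$ and with $|\theta-\id|\leq1/m$, that maps each interval of $Y_\iota$ into the corresponding $[y_j-\eta,y_j+\eta]$.

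Let $v_t$ be as in Lemma \ref{lem:mono}, and fix $\chi\in C_c^\infty((-2,3)^{d-1})$ equal to $1$ on $[-1,2]^{d-1}$. Let $S$ be the time-one flow of $\chi(x_1,x'')v_t(x_2)e_2$. Then $S(x)=(x_1,\theta(x_2),x'')$ on $[-1,2]^d$. By Lemma \ref{lem:mono},
\[
\nu(S)\leq C\inf_{\e>0}(\e+C_\e/m),
\]
uniformly in $\eta$.

Next fix $\rho\in C_c^\infty((-2,2),[0,1])$ equal to $1$ on $[-1,1]$, and $\tilde\chi\in C_c^\infty((-1,2)^{d-2},[0,1])$ equal to $1$ on $[0,1]^{d-2}$. If $d=2$, set $\tilde\chi=1$. Let $T$ be the time-one flow of
\[
\tilde\chi(x'')\,\rho\Big(\frac{x_1-t}\eta\Big)\sum_{j}\rho\Big(\frac{x_2-y_j}\eta\Big)e_1,
\]
where the sum runs over the intervals of $Y_\iota$. This field is supported in $(-1,2)^d$. Its $H^1$ norm is at most $C(m)$ and its $L^2$ norm is at most $C(m)\eta$. Hence $\nu(T)\to0$ as $\eta\to0$.

The map $\Phi_\iota:=S^{-1}TS$ preserves $[-1,2]^d$. On this cube it changes only the first coordinate, and never decreases it. If $x_2\in Y_\iota$ and $x''\in[0,1]^{d-2}$, then $t\mapsto(t,\theta(x_2),x'')$ is a trajectory of the last field. So $\Phi_\iota$ sends every point $(x_1,x_2,x'')$ with $0\leq x_1\leq 2$ into $\{x_1\geq1\}$. Since $Y_0\cup Y_1=[0,1]$, the map $\psi:=\Phi_1\Phi_0$ sends $Q$ into $\{x_1\geq1\}$. Finally, $\nu(\psi)$ is as small as we wish if we first take $m$ large and then $\eta$ small.
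\end{proof}

\section{The profile of the walls}\label{app:comb}

\begin{proof}[Proof of Lemma \ref{lem:comb}]
\textbf{Step one}: \textit{a ramp}. Fix $\Xi\in C^\infty(\R,[0,1])$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
\[
\sigma(y):=\frac{\ell-|y|}\eta,\qquad\varrho(y):=\frac{\gamma\,\Xi(\sigma(y))}{\eta\cosh(y/\eta)},\qquad R(y):=\int_{-\infty}^y\varrho ,
\]
where $\gamma$ is chosen so that $\int_\R\varrho=1$. Since $\ell/\eta>2$, the function $\varrho$ is smooth and $\gamma$ lies between two positive absolute constants. The ramp $R$ is non-decreasing, equals $0$ for $y\leq-\ell$, and satisfies $R(y)+R(-y)=1$.

From $e^{\ell/\eta}=1/\eta$ we get $e^\sigma\leq1/(\eta\cosh(y/\eta))\leq2e^\sigma$. Hence, for $|y|\leq\ell$,
\begin{equation}\label{ramp}
\varrho\leq Ce^\sigma\leq\frac C\eta,\qquad|\varrho'|\leq\frac{Ce^\sigma}\eta,\qquad e^\sigma\leq C(1+\varrho).
\end{equation}
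It follows that
\begin{equation}\label{ramp2}
\int_{-\ell}^\ell(1+\varrho)^{-1/2}\dd y\leq C\int_{-\ell}^\ell e^{-\sigma/2}\dd y\leq C\eta,
\end{equation}
and that, for $|y|\leq\ell$,
\begin{equation}\label{ramp3}
\min\{R(y),1-R(y)\}=\int_{|y|}^\ell\varrho\leq C\eta e^{\sigma(y)}\leq C\eta\,\big(1+\varrho(y)\big).
\end{equation}

\textbf{Step two}: \textit{the periodic profile}. Let $c_m$ be the $\frac1m$-periodic function with
\[
c_m(y):=R(\ell+\eta-|y|)\qquad\text{for }|y|\leq\frac1{2m}.
\]
On this period it equals $1$ for $|y|\leq\eta$ and $0$ for $|y|\geq2\ell+\eta$, and it is monotone on each side of the origin. Since $2\ell+\eta\leq3\ell<\frac1{2m}$, it is smooth and (i) holds. Properties (ii), (iii) and (iv) follow from \eqref{ramp}, \eqref{ramp2} and \eqref{ramp3} respectively. They pass to $c_m^*$ by translation.

For (v), the symmetry of $R$ gives
\[
1-c_m^*(y)=R\Big(\frac1{2m}-\ell-\eta-y\Big)\qquad\text{for }0\leq y\leq\frac1{2m}.
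\]
Let $\theta$ be an increasing diffeomorphism of $[0,\frac1{2m}]$ that is the identity near the endpoints and is the translation by $\frac1{2m}-2\ell-2\eta$ on $[\eta,2\ell+\eta]$. It maps the ramp of $c_m$ rigidly onto that of $1-c_m^*$, and each plateau onto the plateau of the same height. So $(1-c_m^*)\circ\theta=c_m$ on $[0,\frac1{2m}]$. Extend $\theta$ so that $\theta-\id$ is odd and $\frac1m$-periodic. Since $c_m$ and $c_m^*$ are even and $\frac1m$-periodic, the identity holds on all of $\R$.
\end{proof}

\end{document}
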